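\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\bf\Large A Short Proof of the Stochastic Volterra Equation for Local Times of Spectrally Positive L\'evy Processes with Gaussian Components}
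\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu showed that the local times of a spectrally positive L\'evy process with a Gaussian component, taken at an inverse local time and read along the positive half-line, form the unique weak solution of a stochastic Volterra equation. The original proof passes to the limit in a sequence of compound Poisson processes. We give a short direct proof under the same hypotheses.

The Laplace transform of the equation turns out to be It\^o's formula for the function $e^{-\lambda u^+}$. The strong Markov property at downcrossing times shows that the Brownian part and the compensated jumps of the L\'evy process, sorted by level, are martingales in the spatial direction. Uniqueness in law follows from one contraction and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction and main results}

Local times of L\'evy processes without negative jumps are closely tied to branching populations. Such a process can be read as the contour of a random tree, and its local time at a level then measures the width of the tree at that level; see \cite{Lambert}. This raises the question of how local times evolve in the spatial variable.

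For Brownian motion, the theorems of Ray \cite{Ray} and Knight \cite{Knight} answer the question with squared Bessel processes. In the presence of jumps the Markov property in space is lost \cite{EK}, and other descriptions are needed. Lambert \cite{Lambert} identified the local times of compound Poisson processes with negative drift as Crump--Mode--Jagers processes, and Lambert and Simatos \cite{LS} studied their scaling limits. Rivero and Contreras \cite{RC} obtained Poissonian constructions from excursion theory. Xu found stochastic Volterra equations, first for stable processes \cite{XuStable} and then for processes with a Gaussian component \cite{Xu}.

A separate line of work derives Ray--Knight theorems by stochastic calculus. It goes back to McGill \cite{McGill} and Jeulin \cite{Jeulin}, and rests on Tanaka's formula and on filtrations indexed by the level, as introduced by Walsh \cite{Walsh}. A\"id\'ekon, Hu and Shi \cite{AHS} built the driving white noise from the Brownian path in this way. Li, Li and Zhang \cite{LLZ} extended the construction to the height process of a L\'evy forest. In both works the process whose local times are studied is continuous, and its local times are Markovian in space.

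In this paper we apply the second approach to the L\'evy process itself, and obtain a short proof of the main theorem of \cite{Xu}.

\subsection{Main results}

Let $\xi$ be a spectrally positive L\'evy process started from $0$ on $(\Omega,\sF,\bP)$, with Laplace exponent
\[
\varPhi(\lambda):=\log\bE\big[e^{-\lambda\xi(1)}\big]=b\lambda+c\lambda^2+\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,\nu(dy),\qquad\lambda\ge0.
\]
We assume that $b\ge0$, $c>0$ and $\int_0^\infty(y\wedge y^2)\,\nu(dy)<\infty$. With $\bar\nu(y):=\nu([y,\infty))$, the last condition gives
\begin{equation}\label{eq:int}
\int_0^\infty(y\wedge t)^2\,\nu(dy)+\int_0^\infty(y\wedge t)\,\bar\nu(y)\,dy\le C(1+t),\qquad t\ge0.
\end{equation}
The L\'evy--It\^o decomposition reads
\[
\xi(t)=-bt+\beta(t)+\int_0^t\!\int_0^\infty y\,\widetilde J(ds,dy),
\]
where $\beta$ is a Brownian motion with variance $2ct$ and the jump measure $J$ has intensity $ds\,\nu(dy)$. Let $(\sF_t)$ be the usual augmentation of the natural filtration of $\xi$.

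Since $c>0$, the process $\xi$ has jointly continuous local times $L(x,t)$; see \cite{Barlow} or \cite[Lemma~2.2]{LS}. They satisfy $\int_0^tf(\xi(s))\,ds=\int_{\mathbb R}f(x)L(x,t)\,dx$ for all Borel $f\ge0$. Fix $\zeta\ge0$ and put
\[
\tau:=\inf\{t\ge0:L(0,t)\ge\zeta\},\qquad \bQ:=\bP(\,\cdot\mid\tau<\infty).
\]
We write $L^\xi_\zeta$ for the process $\{L(x,\tau):x\ge0\}$ under $\bQ$.

The \textsl{scale function} $W$ vanishes on $(-\infty,0)$. On $[0,\infty)$ it is the continuous increasing function with
\begin{equation}\label{eq:W}
\int_0^\infty e^{-\lambda x}W(x)\,dx=\frac1{\varPhi(\lambda)},\qquad\lambda>0;
\end{equation}
see \cite[Chapter VII]{Bertoin}. Its right derivative is denoted by $W'$. The equation of interest is
\begin{equation}\label{eq:SVE}
\begin{split}
X(t)={}&\zeta cW'(t)+\int_0^\zeta\!\int_0^\infty\big(W(t)-W(t-y)\big)N_0(dz,dy)+\int_0^t\!\int_0^{X(s)}W'(t-s)\,B_c(ds,dz)\\
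&+\int_0^t\!\int_0^{X(s)}\!\!\int_0^\infty\big(W(t-s)-W(t-s-y)\big)\widetilde N_\nu(ds,dz,dy),\qquad t\ge0.
\end{split}
\end{equation}
It is posed on a probability space with a filtration $(\sG_t)$ and three independent noises:
\begin{itemize}
\item a $\sG_0$-measurable Poisson random measure $N_0$ on $(0,\infty)^2$ with intensity $dz\,\bar\nu(y)\,dy$;
\item a $(\sG_t)$-Gaussian white noise $B_c$ on $(0,\infty)^2$ with intensity $2c\,ds\,dz$;
\item a $(\sG_t)$-Poisson random measure $N_\nu$ on $(0,\infty)^3$ with intensity $ds\,dz\,\nu(dy)$.
\end{itemize}
A \textsl{solution} is a non-negative continuous adapted process $X$ on such a space for which \eqref{eq:SVE} holds almost surely for each $t$. By Remark~\ref{rem:cont} below, it then holds for all $t$ simultaneously with continuous versions of the integrals. As in \cite{Xu}, uniqueness means uniqueness in law.

\begin{theorem}[Xu {\cite[Theorem 1.1]{Xu}}]\label{thm:main}
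For every $\zeta\ge0$, equation \eqref{eq:SVE} has a non-negative continuous solution, and every such solution has the law of $L^\xi_\zeta$.
\end{theorem}

We prove slightly more: $L(\cdot,\tau)$ itself solves \eqref{eq:SVE} on an extension of $(\Omega,\sF,\bQ)$. The other theorems of \cite{Xu} are not revisited here.

In \cite{Xu}, existence comes from a compound Poisson approximation. It requires a branching representation, Fourier estimates for rescaled resolvents, bounds on all moments, tightness of four sequences, and limit theorems for infinite-dimensional semimartingales. Uniqueness requires the global solution of a nonlinear Volterra equation and a change of measure. We replace all of this by three observations.

\begin{enumerate}
\item It\^o's formula for $e^{-\lambda\xi(t)^+}$ at time $\tau$, divided by $\varPhi(\lambda)$, is the Laplace transform of \eqref{eq:SVE}. The kink at $0$ produces the first term of \eqref{eq:SVE}, and the jumps across $0$ produce the second.
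\item Every descent of $\xi$ from above a level $x$ ends exactly at $x$. What happens during the descent is therefore invisible from the levels below $x$. This turns martingales in time into martingales in space.
\item A law is determined by its moment generating function near $0$. So the nonlinear Volterra equation need only be solved for small data, where it is a contraction.
\end{enumerate}

Several ingredients are borrowed. The closest earlier works in method are \cite{AHS,LLZ}, from which we take the idea of sorting the noise of the path by level. The exponential test function recalls the martingale of Kella and Whitt \cite{KW}. The excursion identities in Lemma~\ref{lem:exc} are known; see \cite{PPR,RC}. Lemma~\ref{lem:W} uses the convolution series for scale functions, as in \cite{CKS}, and Lemma~\ref{lem:rep} is a standard representation theorem \cite{EM,IW}. The exponential martingale of Section~\ref{sec:unique} is the usual one for affine Volterra equations \cite{ALP,XuStable,Xu}. All of these are proved below in the form we need. Beyond the facts recalled above, we quote only It\^o's excursion theory and textbook stochastic calculus.

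\smallskip
\textit{\textbf{Organization of this paper.}} Section~\ref{sec:pre} contains preliminaries on the scale function and on stochastic integrals. Section~\ref{sec:exist} shows that the local times solve \eqref{eq:SVE}, and Section~\ref{sec:unique} proves uniqueness in law.

\smallskip
\textit{\textbf{Notation.}} We write $u^+=u\vee0$, and $*$ for convolution. A tilde marks a compensated random measure, and $\int_p^q$ means $\int_{(p,q]}$. The letter $C$ stands for finite constants whose values do not matter.

\section{Preliminaries}\label{sec:pre}

\subsection{Scale functions}

\begin{lemma}\label{lem:W}
We have $W(x)=\int_0^xW'(r)\,dr$. On $[0,\infty)$, the function $W'$ is locally absolutely continuous, with $W'(0)=1/c$ and $0\le W'\le1/c$.
\end{lemma}

\begin{proof}
Let $\kappa(x):=b+\int_x^\infty\bar\nu(y)\,dy$ for $x>0$. By Fubini's theorem, its Laplace transform satisfies $c+\hat\kappa(\lambda)=\varPhi(\lambda)/\lambda^2$. Choose $\lambda_0$ with $\hat\kappa(\lambda_0)<c$. The series $\rho:=\sum_{k\ge1}(-\kappa/c)^{*k}$ converges in $L^1(e^{-\lambda_0x}dx)$, and $v(x):=c^{-1}\big(1+\int_0^x\rho(r)\,dr\big)$ satisfies
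\[
\hat v(\lambda)=\frac1{\lambda(c+\hat\kappa(\lambda))}=\frac\lambda{\varPhi(\lambda)},\qquad\lambda>\lambda_0.
\]
Hence $W(x)=\int_0^xv(r)\,dr$ and $cv+\kappa*v=1$. Since $W$ is increasing, $v\ge0$, and therefore $cv\le1$.
\end{proof}

\subsection{Stochastic integrals driven by martingale measures}

Let $\mathbb H$ be the Hilbert space of pairs $\bh=(a,g)$ of Borel functions on $(0,\infty)$ and $(0,\infty)^2$ such that
\[
\|\bh\|_{\mathbb H}^2:=\int_0^\infty\Gamma_\bh(s)\,ds<\infty,\qquad\text{where}\quad\Gamma_\bh(s):=2c\,a(s)^2+\int_0^\infty g(s,y)^2\,\nu(dy).
\]
Given the three noises and any non-negative continuous adapted process $X$, put
\[
I_t(\bh):=\int_0^t\!\int_0^{X(s)}a(s)\,B_c(ds,dz)+\int_0^t\!\int_0^{X(s)}\!\!\int_0^\infty g(s,y)\,\widetilde N_\nu(ds,dz,dy).
\]
This is a local martingale with predictable bracket $\int_0^t\Gamma_\bh(s)X(s)\,ds$. Its limit as $t\to\infty$ is denoted by $I(\bh)$ when it exists. Equation \eqref{eq:SVE} becomes $X(t)=H(t)+I(\bk_t)$, where $H(t)$ is the sum of its first two terms and
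\[
\bk_t(s,y):=\big(W'(t-s),\,W(t-s)-W(t-s-y)\big).
\]
Note that $\bk_t$ vanishes for $s>t$. For a Borel function $w$ with $\int_0^\infty(1+t)|w(t)|\,dt<\infty$, set
\begin{gather*}
a_w(s):=\int_s^\infty w(t)W'(t-s)\,dt,\qquad g_w(s,y):=\int_s^{s+y}a_w(r)\,dr,\qquad\bh_w:=(a_w,g_w),\\
H_w:=\zeta c\,a_w(0)+\int_0^\zeta\!\int_0^\infty g_w(0,y)\,N_0(dz,dy).
\end{gather*}

\begin{lemma}\label{lem:fubini}
Assume that $\sup_s\bE[X(s)]<\infty$. Then $t\mapsto H(t)+I(\bk_t)$ is continuous in probability, and any measurable version satisfies
\[
\int_0^\infty w(t)\big(H(t)+I(\bk_t)\big)\,dt=H_w+I(\bh_w)\quad\text{a.s.},
\]
where the integral converges absolutely.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}, $0\le W(t)-W(t-y)\le(y\wedge t)/c$. Thus \eqref{eq:int} and dominated convergence show that $H$ is a.s.\ continuous, that $t\mapsto\bk_t$ is continuous in $\mathbb H$, and that $\bE[H(t)]+\|\bk_t\|_{\mathbb H}\le C(1+t)$. From $W(t-s)-W(t-s-y)=\int_s^{s+y}W'(t-r)\,dr$ we get $\int_0^\infty w(t)H(t)\,dt=H_w$ and $\int_0^\infty w(t)\bk_t\,dt=\bh_w$. Finally, $I:\mathbb H\to L^2$ is a bounded linear map, so it commutes with this Bochner integral.
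\end{proof}

\begin{remark}\label{rem:cont}
Let $M(t):=\int_0^t\int_0^{X(s)}B_c(ds,dz)$. By Lemma~\ref{lem:W} and integration by parts, the third term in \eqref{eq:SVE} has the continuous version $M/c+W''*M$. The process $H$ is continuous too. So for any solution, the last term has a continuous version as well.
\end{remark}

The next lemma supplies the variable $z$ in the noises.

\begin{lemma}\label{lem:rep}
On a space with a filtration $(\sG_t)$ satisfying the usual conditions, let $X\ge0$ be continuous and adapted. Let $M$ be a continuous martingale with $M(0)=0$ and $\langle M\rangle_t=2c\int_0^tX(s)\,ds$. Let $N(ds,dy)$ be an adapted point measure, with at most one atom at each time $s$, whose compensator is $X(s)\,ds\,\nu(dy)$. Then an extension of the space carries noises $B_c$ and $N_\nu$ as in \eqref{eq:SVE}, independent of each other and of $\sG_0$, such that
\[
M(t)=\int_0^t\!\int_0^{X(s)}B_c(ds,dz),\qquad N(ds,dy)=\int_0^{X(s)}N_\nu(ds,dz,dy).
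\]
\end{lemma}

\begin{proof}
Adjoin independent noises $B'$ and $N'$ with the required intensities. Attach independent uniform marks $U_i\in(0,1)$ to the atoms $(s_i,y_i)$ of $N$. Enlarge $\sG_t$ by $B'$ and $N'$ up to time $t$, and by the marks with $s_i\le t$. Then
\[
N_\nu:=\sum_i\delta_{(s_i,\,U_iX(s_i),\,y_i)}+\one_{\{z>X(s)\}}N'(ds,dz,dy)
\]
has compensator $ds\,dz\,\nu(dy)$. For $\varphi\in L^2(ds\,dz)$, let $\bar\varphi(s)$ be the average of $\varphi(s,\cdot)$ over $(0,X(s)]$, with $\bar\varphi(s)=0$ if $X(s)=0$. Define
\[
\int_0^t\!\int_0^\infty\varphi\,dB_c:=\int_0^t\bar\varphi(s)\,dM(s)+\int_0^t\!\int_0^\infty\big(\varphi(s,z)-\bar\varphi(s)\one_{\{z\le X(s)\}}\big)B'(ds,dz).
\]
This continuous martingale is linear in $\varphi$ and has bracket $2c\int_0^t\int_0^\infty\varphi^2\,dz\,ds$.

Continuous martingales with deterministic brackets and a point process with a continuous deterministic compensator are Gaussian and Poisson respectively. They are independent of each other, and their increments are independent of the past \cite[Theorem II.6.3]{IW}. So $B_c$ and $N_\nu$ are the required noises. By isometry the last display extends to predictable $\varphi$, and $\varphi=\one_{\{z\le X(s)\}}$ gives $M$.
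\end{proof}

\section{Stochastic Volterra representation of $L^\xi_\zeta$}\label{sec:exist}

If $\zeta=0$, then $L^\xi_\zeta=0$, which solves \eqref{eq:SVE}. So let $\zeta>0$. On $\{\tau<\infty\}$, define for $x\ge0$
\begin{align*}
X(x)&:=L(x,\tau),& N_0&:=\sum_{s\le\tau}\one_{\{\xi(s-)\le0<\xi(s)\}}\,\delta_{(L(0,s),\,\xi(s))},\\
M(x)&:=\int_0^\tau\one_{\{0<\xi(s-)\le x\}}\,d\beta(s),& N&:=\sum_{s\le\tau}\one_{\{0<\xi(s-)<\xi(s)\}}\,\delta_{(\xi(s-),\,\Delta\xi(s))}.
\end{align*}
Thus $N_0$ records the overshoots across $0$, while $M$ and $N$ sort the noise of $\xi$ by the level at which it acts.

We use two elementary properties of the paths.
\begin{itemize}
\item[(P1)] From any point, $\xi$ reaches each lower level in finite time, and it cannot pass below a level without hitting it. This holds because $b\ge0$ and there are no negative jumps.
\item[(P2)] If $S$ is a stopping time and $U$ is $\sF_S$-measurable, then a.s.\ no jump after $S$ starts from $U$. Indeed, the mean number of such jumps of size at least $\varepsilon$ is $\bar\nu(\varepsilon)\,\bE\int_S^\infty\one_{\{\xi(s)=U\}}\,ds=0$.
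\end{itemize}
By (P2), no jump starts from $0$, and no two jumps start from the same level. On $\{\tau<\infty\}$, the time $\tau$ lies in the closure of the zero set, so $\xi(\tau)=0$. Also $L(0,\tau)=\zeta$ there.

\subsection{Auxiliary lemmas}

We recall It\^o's theorem and its compensation formula \cite[Theorem IV.10 and Corollary IV.11]{Bertoin}. The excursions of $\xi$ away from $0$, indexed by $L(0,\cdot)$, form a Poisson point process stopped at the first excursion of infinite length. Let $\bn$ be its characteristic measure, and let $\mathbf e_\ell$ be the excursion starting at time $\ell$. For a predictable process $Z\ge0$ and a functional $\Psi\ge0$,
\begin{equation}\label{eq:comp}
\bE\Big[\sum_\ell Z(\ell)\Psi(\mathbf e_\ell)\Big]=\bn(\Psi)\cdot\bE\Big[\int_0^\infty Z(s)\,L(0,ds)\Big].
\end{equation}

\begin{lemma}\label{lem:exc}
\begin{enumerate}
\item[(1)] For all Borel $f\ge0$, we have $\bE\int_0^\tau f(\xi(s))\,ds\le\zeta\int_{\mathbb R}f(x)\,dx$.
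\item[(2)] Under $\bQ$, $N_0$ is a Poisson random measure on $(0,\zeta]\times(0,\infty)$ with intensity $dz\,\bar\nu(y)\,dy$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q>0$ let $m_q:=\bE\int_0^\infty e^{-qt}L(0,dt)\in(0,\infty)$. The strong Markov property at the hitting time $\theta_x$ of $x$ gives
\begin{equation}\label{eq:res}
\bE\int_0^\infty e^{-qt}f(\xi(t))\,dt=\int_{\mathbb R}f(x)\,\bE\Big[\int_0^\infty e^{-qt}L(x,dt)\Big]dx=m_q\int_{\mathbb R}f(x)\,\bE\big[e^{-q\theta_x}\big]\,dx.
\end{equation}
By \eqref{eq:comp} with $Z(s)=e^{-qs}$, the left side also equals $m_q\,\bn\big(\int e^{-qt}f(\mathbf e(t))\,dt\big)$, where the integral runs over the lifetime of $\mathbf e$. Cancel $m_q$ and let $q\downarrow0$ to get
\[
\bn\Big(\int f(\mathbf e(t))\,dt\Big)=\int_{\mathbb R}f(x)\,\bP(\theta_x<\infty)\,dx\le\int_{\mathbb R}f(x)\,dx.
\]
Now \eqref{eq:comp} with $Z(s)=\one_{\{s\le\tau\}}$ gives (1).

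For (2), fix a Borel set $A\subset(0,\infty)$ and count the jumps from $(-\infty,0]$ into $A$, with weight $e^{-qt}$ for a jump at time $t$. Since $J$ has intensity $dt\,\nu(dy)$, the mean of this count is \eqref{eq:res} with $f(x)=\one_{\{x\le0\}}\nu(A-x)$. Apply \eqref{eq:comp} to the count, cancel $m_q$ and let $q\downarrow0$ as before. By (P1), $\theta_x<\infty$ a.s.\ for $x<0$, so
\[
\bn\big(\text{number of jumps from $(-\infty,0]$ into $A$}\big)=\int_{-\infty}^0\nu(A-x)\,dx=\int_A\bar\nu(y)\,dy.
\]
By (P1) again, an excursion contains at most one jump from $(-\infty,0]$ into $(0,\infty)$, and an excursion of infinite length contains none. Up to a null set, $\{\tau<\infty\}$ is the event that no infinite excursion has index in $(0,\zeta]$. Conditioning the Poisson point process on this event does not change the law of its finite excursions. This proves (2).
\end{proof}

For $\bh=(a,g)\in\mathbb H$, extended by zero to levels in $(-\infty,0]$, define
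\[
Y_\bh(t):=\int_0^{t\wedge\tau}a(\xi(s-))\,d\beta(s)+\int_0^{t\wedge\tau}\!\!\int_0^\infty g(\xi(s-),y)\,\widetilde J(ds,dy).
\]
Its predictable bracket is $\langle Y_\bh\rangle_t=\int_0^{t\wedge\tau}\Gamma_\bh(\xi(s))\,ds$. By Lemma~\ref{lem:exc}(1), $Y_\bh$ is an $L^2$-bounded $(\sF_t)$-martingale under $\bP$, and
\begin{equation}\label{eq:L2}
\bE\big[Y_\bh(\tau)^2\big]=\bE\big[\langle Y_\bh\rangle_\tau\big]\le\zeta\|\bh\|_{\mathbb H}^2.
\end{equation}
On $\{\tau<\infty\}$ we have $\langle Y_\bh\rangle_\tau=\int_0^\infty\Gamma_\bh(s)X(s)\,ds$. Moreover, if $\nu(A)<\infty$,
\begin{equation}\label{eq:basic}
Y_{(\one_{(0,x]},\,0)}(\tau)=M(x),\qquad Y_{(0,\,\one_{(0,x]\times A})}(\tau)=N((0,x]\times A)-\nu(A)\int_0^xX(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:ito}
Let $\lambda>0$ and $\mathbf f_\lambda(s,y):=\big(\lambda e^{-\lambda s},\,e^{-\lambda s}(1-e^{-\lambda y})\big)$. Then $\bQ$-a.s.,
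\begin{equation}\label{eq:laplace}
\varPhi(\lambda)\int_0^\infty e^{-\lambda x}X(x)\,dx=\zeta c\lambda+\int_0^\zeta\!\int_0^\infty(1-e^{-\lambda y})\,N_0(dz,dy)+Y_{\mathbf f_\lambda}(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal AF:=-bF'+cF''+\int_0^\infty\big(F(\cdot+y)-F-yF'\big)\nu(dy)$ be the generator of $\xi$. For $F\in C_b^2$, regard $\mathcal AF$ as the density of a measure. It\^o's formula then reads
\begin{equation}\label{eq:ito}
\begin{split}
F(\xi(t))-F(0)={}&\int_{\mathbb R}L(u,t)\,\mathcal AF(du)+\int_0^tF'(\xi(s-))\,d\beta(s)\\
&+\int_0^t\!\int_0^\infty\big(F(\xi(s-)+y)-F(\xi(s-))\big)\widetilde J(ds,dy).
\end{split}
\end{equation}
Now take $F(u):=e^{-\lambda u^+}$, with $F'(u):=-\lambda e^{-\lambda u}\one_{\{u>0\}}$. In the sense of distributions,
\[
\mathcal AF(du)=\varPhi(\lambda)e^{-\lambda u}\one_{\{u>0\}}\,du-c\lambda\,\delta_0(du)-\phi(u)\one_{\{u<0\}}\,du,\qquad\phi(u):=\int_0^\infty\big(1-F(u+y)\big)\nu(dy).
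\]
This signed measure is finite, since $\int_{-\infty}^0\phi(u)\,du=\int_0^\infty(1-e^{-\lambda y})\bar\nu(y)\,dy<\infty$.

Formula \eqref{eq:ito} remains true for this $F$. To see this, apply it to $F_n:=F*\eta_n$, where $\eta_n$ is a smooth probability density supported in $(0,1/n)$. We have $\mathcal AF_n=(\mathcal AF)*\eta_n$, so the first term converges because $L(\cdot,t)$ is bounded and continuous. The stochastic integrals converge in $L^2$, because $F_n\to F$ and $F_n'\to F'$ pointwise, with $|F_n'|\le\lambda$ and $|F_n(u+y)-F_n(u)|\le1\wedge\lambda y$. By right-continuity, the limiting formula holds a.s.\ for all $t$ at once.

Take $t=\tau<\infty$. The left side of \eqref{eq:ito} vanishes, and the first term on the right is
\[
\varPhi(\lambda)\int_0^\infty e^{-\lambda x}X(x)\,dx-\zeta c\lambda-\int_{-\infty}^0\phi(u)L(u,\tau)\,du.
\]
In the stochastic integrals, the times with $\xi(s-)>0$ contribute $-Y_{\mathbf f_\lambda}(\tau)$. On the times with $\xi(s-)\le0$, the Brownian integrand is zero and the jump integral has a finite compensator. These times therefore contribute
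\[
-\int_0^\zeta\!\int_0^\infty(1-e^{-\lambda y})\,N_0(dz,dy)+\int_{-\infty}^0\phi(u)L(u,\tau)\,du.
\]
The terms containing $\phi$ cancel, and \eqref{eq:laplace} follows.
\end{proof}

\subsection{Martingales in the spatial direction}

For $x\ge0$, let $\sG_x^\circ$ be the $\sigma$-field on $\{\tau<\infty\}$ generated by the $\bQ$-null sets, by $N_0$, by $(X(u),M(u))_{u\le x}$, and by the restriction of $N$ to $(0,x]\times(0,\infty)$. Let $(\sG_x)$ be the right-continuous version of this filtration.

\begin{lemma}\label{lem:key}
If $\bh\in\mathbb H$ vanishes at all levels in $(0,x]$, then
\[
\bE_\bQ\big[Y_\bh(\tau)\,\big|\,\sG_x^\circ\big]=0\qquad\text{and}\qquad\bE_\bQ\big[Y_\bh(\tau)^2-\langle Y_\bh\rangle_\tau\,\big|\,\sG_x^\circ\big]=0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L2}, we may assume that $\bh$ vanishes on $(0,x']$ for some $x'>x$. Let $Y$ be either of the uniformly integrable $\bP$-martingales $Y_\bh$ and $Y_\bh^2-\langle Y_\bh\rangle$. Put $T_0:=0$ and
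\[
S_k:=\inf\{t>T_{k-1}:\xi(t)>x'\},\qquad T_k:=\inf\{t>S_k:\xi(t)\le x\},\qquad k\ge1.
\]
These times tend to infinity because $\xi$ is c\`adl\`ag. By (P1), on $\{S_k<\infty\}$ we have $T_k<\infty$ and $\xi(T_k)=x$. Since $\xi(s-)\le x'$ on $(T_{k-1},S_k]$, the martingale $Y$ is constant on $[T_{k-1},S_k]$. It is also constant after $\tau$. Hence, with convergence in $L^1(\bP)$,
\begin{equation}\label{eq:sum}
Y(\tau)=\sum_{k\ge1}\one_{\{S_k<\tau\}}\big(Y(T_k)-Y(S_k)\big).
\end{equation}

Fix $k$ and work on the event $\{S_k<\tau\}\in\sF_{S_k}$. During $(S_k,T_k]$ the path stays in $[x,\infty)$. It spends no time at $x$, and by (P2) no jump starts from $x$. So this interval contributes nothing to $N_0$, to $M(u)$ for $u\le x$, or to the restriction of $N$ to $(0,x]\times(0,\infty)$. It contributes nothing to the local time at any level $u<x$ either, and by continuity in $u$ the same holds for $u=x$.

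In particular, $\tau-T_k$ is the first time at which the local time at $0$ of $\xi':=\xi(T_k+\cdot)$ reaches $\zeta-L(0,S_k)$. It follows that the event $\{\tau<\infty\}$ and all the generators of $\sG_x^\circ$ are a.s.\ measurable functions of the two paths $\xi(\cdot\wedge S_k)$ and $\xi'$.

The path $\xi'$ starts from the deterministic point $x$, so it is independent of $\sF_{T_k}$ by the strong Markov property. Thus, for any bounded $\sG_x^\circ$-measurable $Z$, the conditional expectation $\bE[Z\one_{\{\tau<\infty\}}\mid\sF_{T_k}]$ agrees on $\{S_k<\tau\}$ with a bounded $\sF_{S_k}$-measurable variable $Z_k$. By optional stopping,
\[
\bE\Big[Z\one_{\{\tau<\infty\}}\one_{\{S_k<\tau\}}\big(Y(T_k)-Y(S_k)\big)\Big]=\bE\Big[Z_k\one_{\{S_k<\tau\}}\big(Y(T_k)-Y(S_k)\big)\Big]=0.
\]
Summing over $k$ and using \eqref{eq:sum} gives $\bE_\bQ[ZY(\tau)]=0$.
\end{proof}

\begin{proposition}\label{prop:mart}
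Under $\bQ$ and in the filtration $(\sG_x)$, the triple $(X,M,N)$ satisfies the hypotheses of Lemma~\ref{lem:rep}, for a suitable version of $M$.
\end{proposition}

\begin{proof}
Let $\tau_n:=\tau\wedge\inf\{t:\max_uL(u,t)\ge n\}$. For $x<x'$, the Burkholder--Davis--Gundy inequality gives
\[
\bE\Big[\Big(\int_0^{\tau_n}\one_{\{x<\xi(s-)\le x'\}}\,d\beta(s)\Big)^4\Big]\le C\,\bE\Big[\Big(\int_x^{x'}L(u,\tau_n)\,du\Big)^2\Big]\le Cn^2(x'-x)^2.
\]
Since $\bQ$-a.s.\ $\tau_n=\tau$ for all large $n$, Kolmogorov's criterion gives a continuous version of $M$. By (P2), $N$ has at most one atom at each level.

Apply Lemma~\ref{lem:key} to $\bh=(\one_{(x,x']},0)$ and to $\bh=(0,\one_{(x,x']\times A})$ with $\nu(A)<\infty$. In view of \eqref{eq:basic}, the processes
\[
M(x),\qquad M(x)^2-2c\int_0^xX(s)\,ds,\qquad N((0,x]\times A)-\nu(A)\int_0^xX(s)\,ds
\]
are $(\sG_x^\circ)$-martingales. They are right-continuous, so they are also $(\sG_x)$-martingales.
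\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: existence}

Let $B_c$ and $N_\nu$ be given by Proposition~\ref{prop:mart} and Lemma~\ref{lem:rep}. They are independent of $N_0$, which is $\sG_0$-measurable and has the right law by Lemma~\ref{lem:exc}(2). We complete $N_0$ on $(\zeta,\infty)\times(0,\infty)$ by an independent Poisson random measure and add the latter to $\sG_0$.

Lemma~\ref{lem:exc}(1) gives $\bE_\bQ[X(s)]\le\zeta/\bP(\tau<\infty)$ for almost every $s$, and hence for every $s$ by Fatou's lemma. Together with \eqref{eq:L2}, this shows that $\bh\mapsto I(\bh)$ and $\bh\mapsto Y_\bh(\tau)$ are both bounded linear maps from $\mathbb H$ to $L^2(\bQ)$. They agree on the indicators in \eqref{eq:basic}, whose span is dense. So they agree on $\mathbb H$.

For $w(t)=e^{-\lambda t}$, formula \eqref{eq:W} gives $a_w(s)=\lambda e^{-\lambda s}/\varPhi(\lambda)$, and hence $\bh_w=\mathbf f_\lambda/\varPhi(\lambda)$. Divide \eqref{eq:laplace} by $\varPhi(\lambda)$ and apply Lemma~\ref{lem:fubini}. Almost surely, for all $\lambda=1,2,\dots$,
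\[
\int_0^\infty e^{-\lambda t}X(t)\,dt=H_w+I(\bh_w)=\int_0^\infty e^{-\lambda t}\big(H(t)+I(\bk_t)\big)\,dt.
\]
A Laplace transform is determined by its values at the positive integers. So for almost every $t$ we have $X(t)=H(t)+I(\bk_t)$ a.s. Both sides are continuous in probability, so this holds for every $t$. Thus $X=L^\xi_\zeta$ solves \eqref{eq:SVE}.\qed

\section{Nonlinear Volterra equation and Laplace functionals}\label{sec:unique}

Fix $T>0$. In this section $f$, $v$ and $w$ are bounded Borel functions on $[0,T]$, extended by zero, and $\|\cdot\|$ is the supremum norm.

\subsection{Well-posedness for small data}

For $s\in[0,T]$, define
\[
\cR w(s):=c\,a_w(s)^2+\int_0^\infty\big(e^{g_w(s,y)}-1-g_w(s,y)\big)\nu(dy)\ \ge0.
\]

\begin{lemma}\label{lem:fix}
There is a constant $K\ge1$, depending only on $T$, $c$ and $\nu$, with the following properties.
\begin{enumerate}
\item[(1)] If $\|w\|\le1$, then $\|\cR w\|\le K\|w\|^2$.
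\item[(2)] If $\|f\|\le1/(16K)$, then the equation $w=f+\cR w$ has a unique solution with $\|w\|\le1/(8K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $a_w$ and $g_w$ are linear in $w$, and Lemma~\ref{lem:W} gives
\begin{equation}\label{eq:ag}
|a_w(s)|\le\frac Tc\|w\|,\qquad|g_w(s,y)|\le\frac Tc\|w\|\,(y\wedge T).
\end{equation}
On $[-p,p]$, the function $u\mapsto e^u-1-u$ has Lipschitz constant at most $pe^p$. So \eqref{eq:int} provides $K\ge1$ such that
\[
\|\cR w-\cR v\|\le Kr\|w-v\|\qquad\text{whenever }\|w\|,\|v\|\le r\le1.
\]
Taking $v=0$ gives (1). With $r=1/(8K)$, the map $w\mapsto f+\cR w$ sends the ball of radius $r$ into itself and has Lipschitz constant at most $1/8$ there. This gives (2).
\end{proof}

After the time reversal $s\mapsto T-s$ and a change of sign, the resulting equation for $a_w$ is the nonlinear Volterra equation of \cite{Xu}.

\subsection{Laplace functionals and weak uniqueness}

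\begin{proposition}\label{prop:mgf}
Let $f$ and $w$ be as in Lemma~\ref{lem:fix}(2). Every solution $X$ of \eqref{eq:SVE} satisfies
\begin{equation}\label{eq:mgf}
\bE\Big[\exp\int_0^Tf(t)X(t)\,dt\Big]=\exp\Big\{\zeta c\,a_w(0)+\zeta\int_0^\infty\big(e^{g_w(0,y)}-1\big)\bar\nu(y)\,dy\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be any bounded Borel function on $[0,T]$. Apply Lemma~\ref{lem:fubini} with $X\wedge n$ in place of $X$. On $\{\max_{[0,T]}X\le n\}$ this truncation does not alter the stochastic integrals up to time $T$. Letting $n\to\infty$, we get $\int_0^Tv(t)X(t)\,dt=H_v+I_T(\bh_v)$. Equivalently,
\begin{equation}\label{eq:dual}
\exp\int_0^T(v-\cR v)(t)X(t)\,dt=e^{H_v}\cE^v_T,\qquad\cE^v_t:=\exp\Big\{I_t(\bh_v)-\int_0^t\cR v(s)X(s)\,ds\Big\}.
\end{equation}
By It\^o's formula, $\cE^v$ is a positive local martingale started from $1$, and hence a supermartingale. The variable $H_v$ is $\sG_0$-measurable. By the exponential formula for $N_0$, the mean $\bE[e^{H_v}]$ is the right side of \eqref{eq:mgf} with $v$ in place of $w$. It is finite by \eqref{eq:ag} and \eqref{eq:int}.

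First take $v\equiv1/(2K)$. Then $v-\cR v\ge1/(4K)$ by Lemma~\ref{lem:fix}(1), so \eqref{eq:dual} gives
\[
\Lambda:=\bE\Big[\exp\Big\{\frac1{4K}\int_0^TX(t)\,dt\Big\}\Big]\le\bE\big[e^{H_v}\big]<\infty.
\]
Next, $\|w\|\le1/(8K)$ implies $\|\cR(4w)\|\le1/(4K)$. Since $\cR w\ge0$, every stopping time $\sigma\le T$ satisfies
\[
(\cE^w_\sigma)^2\le e^{2I_\sigma(\bh_w)}\le(\cE^{4w}_\sigma)^{1/2}\exp\Big\{\frac1{8K}\int_0^TX(t)\,dt\Big\}.
\]
The Cauchy--Schwarz inequality gives $\bE[(\cE^w_\sigma)^2]\le\Lambda^{1/2}$. So $\cE^w$ is a true martingale, and $\bE[\cE^w_T\mid\sG_0]=1$. Taking expectations in \eqref{eq:dual} with $v=w$ proves \eqref{eq:mgf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: uniqueness]
Let $f$ be any bounded Borel function on $[0,T]$. Apply Proposition~\ref{prop:mgf} to all small real multiples of $f$. It shows that the moment generating function of $\int_0^Tf(t)X(t)\,dt$ is finite near $0$ and is the same there for all solutions. So the law of this variable is the same for all solutions.

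By the Cram\'er--Wold device, the same holds for the joint law of finitely many such variables. They generate the Borel $\sigma$-field of $C([0,T])$, and $T$ is arbitrary. Hence all solutions have the same law, which by Section~\ref{sec:exist} is the law of $L^\xi_\zeta$.
\end{proof}

\end{document}
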